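\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\model}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\intercal}
\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\dto}{\overset{d}{\Rightarrow}}
\newcommand{\ada}{\phi_n^{\mathrm{ada}}}
\newcommand{\unif}{\phi_n^{\mathrm{unif}}}

\title{A Short Proof of Uniform Error Control in\\ Testing Marginal versus Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Richardson proposed a likelihood ratio rule for choosing between marginal and conditional independence of Gaussian variables. Their main theorem bounds its asymptotic error by the nominal level, whatever the strength of the signal. We give a short, self-contained proof. The statistic is essentially a difference of two squared sample correlations, so one application of the central limit theorem yields all of its limit laws together. The envelope that calibrates the rule is then bounded below by just one of these laws, and no analysis of the envelope itself is needed. The resulting bound is uniform over each entire model, including nearly singular covariances. A separate elementary argument proves the ``envelope of envelopes'' inequality that underlies the non-adaptive version of the rule.
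\end{abstract}

\section{Introduction}
In learning a directed acyclic graph, the orientation of a path $X_1 - X_3 - X_2$ can depend on whether $X_1$ and $X_2$ are independent marginally or given $X_3$ \citep{spirtes2000}. When the edges are weak, the data may not settle the question. For Gaussian data, \citet{guo2020} introduced a rule that selects one model only if the likelihood ratio passes a quantile of an \emph{envelope} of its limit laws, and retains both models otherwise. Their Theorem~1 states that the wrong model is selected with asymptotic probability at most $\alpha$, along every convergent sequence of true covariances.

The original proof treats two asymptotic regimes separately. One limit law comes from local asymptotic normality and limit experiments, and the other from an expansion with explicit Cholesky factors. The envelopes are then studied through a Bessel function bound, a geometric monotonicity argument and the weak convergence of a stochastic process, which joins the two regimes. A case analysis on the signal strength completes the argument. We are not aware of another proof. Statement numbers below refer to the arXiv version of their paper, from which we have worked.

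The general strategy used here is well established. For critical values and $p$-values maximized over a nuisance parameter, see \citet{berger1994}, \citet{silvapulle1996} and the historical account of \citet{leeb2014}. Reducing uniform statements to subsequences is developed by \citet{andrews2009} and \citet{andrews2020}, and \citet{shi2015} obtains uniform size control for a different comparison of non-nested models. Joint normal approximations for simple and partial correlations at a fixed covariance are classical \citep{olkin1995}.

\subsection*{Contributions}
Two observations shorten the proof. First, the pair consisting of the marginal and the partial correlation has a normal limit in every regime. The two regimes differ only in whether this limit is degenerate, which does not affect its derivation. Second, error control requires only a \emph{lower} bound on the envelope, and any single member of the family provides one. Choosing the member that is the actual limit law turns the theorem into the probability integral transform.

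The proof uses no result of \citet{guo2020}. Its tools are the multivariate central limit theorem, Slutsky's lemma, the continuous mapping and portmanteau theorems \citep[Chaps.~2 and~18]{vaart1998}, and the formula for Gaussian fourth moments. The conclusion is somewhat stronger than the original, since the covariances need not converge and may approach a singular matrix.

\subsection*{Notation}
We write $\rho_{jk}$ for a population correlation and $\rho_{12\cdot3}$ for the partial correlation of $X_1$ and $X_2$ given $X_3$. Their sample versions, computed about the known mean zero, are $r_{jk}$ and $r_{12\cdot3}$. Convergence in law is written $\dto$. The variables $Z_1,Z_2$ are independent standard normals with distribution function $\Phi$. Quantiles are $F^{-1}(\alpha)=\inf\{x:F(x)\ge\alpha\}$.

\subsection*{Setup}
We observe $n\ge3$ independent copies of $(X_1,X_2,X_3)\sim\N(0,\Sigma)$, with $\Sigma$ positive definite. The models are
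\[
\model_0: X_1\indep X_2 \quad(\rho_{12}=0),\qquad\quad
\model_1: X_1\indep X_2\mid X_3 \quad(\rho_{12\cdot3}=0).
\]
With $\ell_n$ the log-likelihood, the statistics of interest are
\[
\lambda_n=2\Bigl\{\sup_{\model_0}\ell_n-\sup_{\model_1}\ell_n\Bigr\},
\qquad \hat\rho_n=\max(|r_{13}|,|r_{23}|).
\]
For $0<\rho<1$, \citet{guo2020} define the envelope $\bar F_\rho$ as the right-continuous version of
\begin{equation}\label{eq:envelope}
x\mapsto\sup_{\gamma\in\R}\Pr\left(\rho\left[\Bigl(Z_1+\frac{\gamma}{\sqrt{2(1-\rho)}}\Bigr)^2-\Bigl(Z_2+\frac{\gamma}{\sqrt{2(1+\rho)}}\Bigr)^2\right]\le x\right).
\end{equation}
Their \emph{adaptive rule} is
\begin{equation}\label{eq:rule}
\ada=\begin{cases}
\model_0, & \lambda_n>-\bar F_{\hat\rho_n}^{-1}(\alpha),\\
\model_1, & \lambda_n<\bar F_{\hat\rho_n}^{-1}(\alpha),\\
\model_0\cup\model_1, & \text{otherwise.}
\end{cases}
\end{equation}
They also define the envelope at $\rho=0$ and $\rho=1$. Those values do not affect \eqref{eq:rule}, because $0<\hat\rho_n<1$ almost surely.

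\subsection*{Organization}
Section~\ref{sec:lr} expresses $\lambda_n$ through two correlations, and Section~\ref{sec:asymp} finds its limit laws. Section~\ref{sec:envelope} relates these laws to \eqref{eq:envelope}. The theorem is proved in Section~\ref{sec:adaptive}. Section~\ref{sec:uniform}, on which the theorem does not depend, treats the non-adaptive rule, and Section~\ref{sec:discussion} concludes.

\section{Likelihood ratio}\label{sec:lr}
The following identity is the difference of two standard deviances for deleting an edge; see \citet{whittaker1990}.

\begin{lemma}\label{lem:lr}
$\lambda_n=n\log(1-r_{12}^2)-n\log(1-r_{12\cdot3}^2)$.
\end{lemma}
\begin{proof}
In any order of the variables, the likelihood factors into three linear regressions with separately varying parameters. Up to a constant, twice its maximized logarithm is $-n$ times the sum of the log residual variances. In the order $(X_1,X_2,X_3)$, imposing $\model_0$ deletes $X_1$ from the regression of $X_2$, which divides that residual variance by $1-r_{12}^2$. In the order $(X_3,X_1,X_2)$, imposing $\model_1$ deletes $X_1$ from the regression of $X_2$, which divides that residual variance by $1-r_{12\cdot3}^2$. Both models are thereby compared with the same unrestricted maximum, and subtraction gives the claim.
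\end{proof}

\section{Local asymptotics}\label{sec:asymp}
For $\rho\in[0,1]$, let $(U,V)$ be centered bivariate normal with unit variances and correlation $\sqrt{1-\rho^2}$. Define
\[
L_{\rho,\delta}=(U+\delta)^2-V^2\quad(\delta\in\R),\qquad L_{\rho,\pm\infty}=+\infty.
\]
Convergence in law to $+\infty$ means divergence to $+\infty$ in probability.

\begin{proposition}\label{prop:limit}
Fix $i\in\{0,1\}$ and let $\Sigma_n\in\model_i$ be any sequence of true covariances. Every subsequence has a further subsequence along which
\[
\hat\rho_n\to_p\rho\qquad\text{and}\qquad(-1)^i\lambda_n\dto L_{\rho,\delta}
\]
for some $\rho\in[0,1]$ and $\delta\in[-\infty,\infty]$.
\end{proposition}
\begin{proof}
Both statistics are scale invariant, so we take unit variances. We suppress the dependence of population correlations on $n$. Append to the data the standardized residuals
\[
X_4=\frac{X_1-\rho_{13}X_3}{\sqrt{1-\rho_{13}^2}},\qquad
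X_5=\frac{X_2-\rho_{23}X_3}{\sqrt{1-\rho_{23}^2}}.
\]
They are uncorrelated with $X_3$, and $\rho_{45}=\rho_{12\cdot3}$. Let $\Gamma_n$ be the covariance matrix of $(X_1,\dots,X_5)$; its entries lie in $[-1,1]$. One of $\sqrt n\rho_{12}$ and $\sqrt n\rho_{45}$ is identically zero. Pass to a subsequence along which the other tends to some $\delta\in[-\infty,\infty]$ and $\Gamma_n\to\Gamma$.

The sample second moment matrix $S=(s_{jk})$ of these five variables is distributed as $\Gamma_n^{1/2}\Omega_n\Gamma_n^{1/2}$, where $\Omega_n$ is that of an $\N(0,I_5)$ sample. Since $\Gamma_n^{1/2}\to\Gamma^{1/2}$, the central limit theorem for $\Omega_n$ gives
\begin{equation}\label{eq:clt}
\sqrt n(S-\Gamma_n)\dto G,\qquad
\operatorname{Cov}(G_{jk},G_{lm})=\Gamma_{jl}\Gamma_{km}+\Gamma_{jm}\Gamma_{kl}.
\end{equation}
Here $G$ is centered Gaussian with the covariances of $YY^\T$ for $Y\sim\N(0,\Gamma)$, and the displayed expression is the formula of \citet{isserlis1918}. In particular, $\hat\rho_n\to_p\rho:=\max(|\Gamma_{13}|,|\Gamma_{23}|)$.

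Subtracting multiples of $X_3$ and rescaling leave a sample partial correlation given $X_3$ unchanged. Hence
\[
r_{12\cdot3}=\frac{s_{45}-s_{34}s_{35}/s_{33}}{\sqrt{(s_{44}-s_{34}^2/s_{33})(s_{55}-s_{35}^2/s_{33})}}.
\]
By \eqref{eq:clt}, $s_{jj}\to_p1$ and $s_{34},s_{35}=O_p(n^{-1/2})$. Therefore
\begin{equation}\label{eq:corr}
\sqrt n\,r_{12}=\{1+o_p(1)\}(\sqrt n\rho_{12}+A_n),\qquad
\sqrt n\,r_{12\cdot3}=\{1+o_p(1)\}(\sqrt n\rho_{45}+B_n),
\end{equation}
where $(A_n,B_n)\dto(G_{12},G_{45})$.

If $\delta=\pm\infty$, then of $nr_{12}^2$ and $nr_{12\cdot3}^2$, the one belonging to the true model is $O_p(1)$ and the other diverges. As $-\log(1-x)\ge x$, Lemma~\ref{lem:lr} gives $(-1)^i\lambda_n\to_p+\infty$.

If $\delta$ is finite, then $\Gamma_{12}=\Gamma_{45}=0$, so $G_{12}$ and $G_{45}$ have unit variance. Passing to the limit in
\[
\rho_{14}=\sqrt{1-\rho_{13}^2},\qquad \rho_{25}=\sqrt{1-\rho_{23}^2},\qquad
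\rho_{15}=\rho_{14}\rho_{45},\qquad \rho_{12}=\rho_{13}\rho_{23}+\rho_{14}\rho_{25}\rho_{45}
\]
shows that $\Gamma_{15}=0$ and $\Gamma_{13}\Gamma_{23}=0$, and thus that
\[
\operatorname{Cov}(G_{12},G_{45})=\Gamma_{14}\Gamma_{25}=\sqrt{(1-\Gamma_{13}^2)(1-\Gamma_{23}^2)}=\sqrt{1-\rho^2}.
\]
By Lemma~\ref{lem:lr} and \eqref{eq:corr}, $\lambda_n=nr_{12\cdot3}^2-nr_{12}^2+o_p(1)$. So $(-1)^i\lambda_n$ converges in law to $(G_{45}+\delta)^2-G_{12}^2$ if $i=0$, and to $(G_{12}+\delta)^2-G_{45}^2$ if $i=1$. Both have the law of $L_{\rho,\delta}$.
\end{proof}

\begin{remark}
For finite $\delta\ne0$, the case $0<\rho<1$ is the weak-strong regime of \citet{guo2020}. The case $\rho=0$, where $U=V$ and $L_{0,\delta}=\delta^2+2\delta U$, is their weak-weak regime. Their proof of Theorem~1 asserts that $\lambda_n\to_p0$ whenever $\sqrt n\rho_{13}\rho_{23}\to0$. This requires $\rho=0$, since otherwise the limit $L_{\rho,0}$ is non-degenerate. The theorem is unaffected, and the proof below covers this case.
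\end{remark}

\section{Envelope distributions}\label{sec:envelope}
For $\delta\in\R$, let $F_{\rho,\delta}$ be the distribution function of $L_{\rho,\delta}$, with $F_{\rho,\delta}(+\infty)=1$.

\begin{lemma}\label{lem:family}
\textup{(a)} For $0<\rho<1$, the function in \eqref{eq:envelope} is $\sup_{\delta\in\R}F_{\rho,\delta}$.

\textup{(b)} If $(\rho,\delta)\in[0,1]\times\R$ is not $(0,0)$, then the map $(r,x)\mapsto F_{r,\delta}(x)$ on $[0,1]\times(-\infty,\infty]$ is continuous at $(\rho,x)$ for every $x$.
\end{lemma}
\begin{proof}
Put $a=\sqrt{(1+\rho)/2}$ and $b=\sqrt{(1-\rho)/2}$, so that $a^2-b^2=\rho$ and $2ab=\sqrt{1-\rho^2}$. We may take
\[
U=aZ_1-bZ_2,\qquad V=bZ_1-aZ_2,\qquad\text{and then}\qquad U^2-V^2=\rho(Z_1^2-Z_2^2).
\]
Shifting $(Z_1,Z_2)$ by $(\gamma/(2b),\gamma/(2a))$ leaves $V$ unchanged and adds $\delta=\gamma\rho/\sqrt{1-\rho^2}$ to $U$. The variable in \eqref{eq:envelope} is therefore $L_{\rho,\delta}$, which proves (a).

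In this representation, $L_{\rho,\delta}=\rho(Z_1^2-Z_2^2)+2\delta U+\delta^2$ is continuous in $\rho$. Unless $\rho=\delta=0$, it is a non-constant polynomial in $(Z_1,Z_2)$ and so has no atoms. Hence, as $(r,y)\to(\rho,x)$, the indicator of $\{L_{r,\delta}\le y\}$ converges almost surely to that of $\{L_{\rho,\delta}\le x\}$. Bounded convergence gives (b).
\end{proof}

\begin{remark}
The expanded form of $L_{\rho,\delta}$ already appears, as an auxiliary variable, in the proof of Proposition~11 of \citet{guo2020}. Writing it as a difference of squares shows at once that \eqref{eq:rule} is well defined. Indeed, $L_{\rho,\delta}\ge-V^2$ gives $\bar F_\rho(x)\le\Pr(-Z_1^2\le x)$, so $\bar F_\rho$ is a distribution function. Exchangeability of $(U,V)$ gives $\bar F_\rho(0)\ge F_{\rho,0}(0)=1/2$, so $\bar F_\rho^{-1}(\alpha)\le0$ for $\alpha<1/2$.
\end{remark}

\section{Model selection procedures}\label{sec:procedure}
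\subsection{The adaptive rule}\label{sec:adaptive}

\begin{theorem}\label{thm:main}
For $0<\alpha<1/2$ and $i=0,1$,
\[
\limsup_{n\to\infty}\ \sup_{\Sigma\in\model_i}\ {\Pr}_\Sigma\bigl(\ada=\model_{1-i}\bigr)\le\alpha.
\]
In particular, the asymptotic error is at most $\alpha$ along every convergent sequence $\Sigma_n\in\model_i\setminus\model_{1-i}$, which is Theorem~1 of \citet{guo2020}.
\end{theorem}
\begin{proof}
Choose $\Sigma_n\in\model_i$ and a subsequence along which the error probability tends to the left-hand side. Refine the subsequence as in Proposition~\ref{prop:limit}, obtaining $\rho$ and $\delta$, and put $T_n=(-1)^i\lambda_n$.

The rule errs exactly when $T_n<\bar F_{\hat\rho_n}^{-1}(\alpha)$. By Lemma~\ref{lem:family}(a), this implies
\[
F_{\hat\rho_n,\eta}(T_n)\le\bar F_{\hat\rho_n}(T_n)\le\alpha\qquad\text{for every }\eta\in\R.
\]
For any $\eta$ with $(\rho,\eta)\ne(0,0)$, Lemma~\ref{lem:family}(b) and the continuous mapping theorem give $F_{\hat\rho_n,\eta}(T_n)\dto F_{\rho,\eta}(L_{\rho,\delta})$. By the portmanteau theorem, the limiting error is at most
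\begin{equation}\label{eq:bound}
\Pr\{F_{\rho,\eta}(L_{\rho,\delta})\le\alpha\}.
\end{equation}

If $\delta$ is finite and $(\rho,\delta)\ne(0,0)$, take $\eta=\delta$. As $F_{\rho,\delta}$ is continuous, $F_{\rho,\delta}(L_{\rho,\delta})$ is uniform on $(0,1)$, and \eqref{eq:bound} equals $\alpha$.

Otherwise, take $\eta>0$ with $\Phi(-\eta/2)>\alpha$, which is possible because $\alpha<1/2$. Then $F_{\rho,\eta}(L_{\rho,\delta})$ is a constant: it is $1$ if $\delta=\pm\infty$, and it is $F_{0,\eta}(0)=\Pr(\eta^2+2\eta U\le0)=\Phi(-\eta/2)$ if $\rho=\delta=0$. So \eqref{eq:bound} equals $0$.
\end{proof}

\subsection{The uniform rule}\label{sec:uniform}
\citet{guo2020} also propose a rule $\unif$ with a fixed threshold. It replaces $\bar F_{\hat\rho_n}$ in \eqref{eq:rule} by $F_{1,0}$, the distribution function of $Z_1^2-Z_2^2$. Its guarantee rests on their Proposition~12, which the arXiv version states without proof. For completeness we prove the required inequality.

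\begin{proposition}[Envelope of envelopes]\label{prop:ee}
For all $\rho\in[0,1]$, $\delta\in\R$ and $t>0$, we have $F_{\rho,\delta}(-t)\le F_{1,0}(-t)$.
\end{proposition}
\begin{proof}
Let $\psi=\arcsin\rho$. In polar coordinates, $V=R\cos\theta$ and $U=R\cos(\theta-\psi)$, where $R^2\sim\chi^2_2$ and $\theta$ is independent of $R$ and uniform on $[-\pi/2,3\pi/2)$. Condition on $R$ and put $s=t/R^2$. Then $L_{\rho,\delta}\le-t$ exactly when $\theta$ lies in
\[
E=\{\theta:x(\theta)^2-y(\theta)^2\ge s\},\qquad x(\theta)=\cos\theta,\quad y(\theta)=\cos(\theta-\psi)+\delta/R.
\]
This set is empty if $s>1$, so let $s\le1$. For $(\rho,\delta)=(1,0)$ it is $\{\cos2\theta\ge s\}$, which has measure $2\arccos s$. It suffices to show that its measure is never larger.

Split $E$ into $E_+\subset(-\pi/2,\pi/2)$ and $E_-\subset(\pi/2,3\pi/2)$. Since $|\cos\theta|\ge\sqrt s\ge s$ on $E$, we are done if either part is empty. Otherwise take any $\theta\in E_+$ and $\theta'\in E_-$, with corresponding values $(x,y)$ and $(x',y')$. By the Cauchy--Schwarz inequality, $-xx'\ge\sqrt{(s+y^2)(s+y'^2)}\ge s+|yy'|$. Hence
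\[
4s\le(x-x')^2-(y-y')^2=4\sin^2\Bigl(\frac{\theta'-\theta}{2}\Bigr)\sin\psi\,\sin(\theta+\theta'-\psi),
\]
and so $\sin(\theta+\theta'-\psi)\ge s$. As $\theta+\theta'-\psi\in(-\pi/2,2\pi)$, this number lies in $[\arcsin s,\pi-\arcsin s]$, an interval of length $2\arccos s$. The measure of $E$ is therefore at most
\[
(\sup E_++\sup E_-)-(\inf E_++\inf E_-)\le2\arccos s.\qedhere
\]
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds for $\unif$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:ee}, Lemma~\ref{lem:family}(a) and continuity of $F_{1,0}$, we have $\bar F_\rho\le F_{1,0}$ on $(-\infty,0)$ for $0<\rho<1$. Since $F_{1,0}^{-1}(\alpha)<0$, it follows that $F_{1,0}^{-1}(\alpha)\le\bar F_\rho^{-1}(\alpha)$. Thus $\unif$ errs only when $\ada$ does.
\end{proof}

\section{Discussion}\label{sec:discussion}
The limit laws of the likelihood ratio look unrelated when the two regimes are parametrized separately. Indexed by $\delta$, the limiting scaled correlation that the false model sets to zero, they form one continuous family. The proof compares the statistic with a single member of this family, so it never needs the shape of the envelope or the continuity of its quantiles in $\rho$.

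Like the original, the guarantee is asymptotic and comes with no rate of convergence. We have not revisited the results of \citet{guo2020} on optimal error and power, which are separate from error control.

\begin{thebibliography}{99}
\bibitem[Andrews et~al.(2020)]{andrews2020}
D.~W.~K. Andrews, X.~Cheng and P.~Guggenberger. Generic results for establishing the asymptotic size of confidence sets and tests. \emph{Journal of Econometrics}, 218:496--531, 2020.

\bibitem[Andrews and Guggenberger(2009)]{andrews2009}
D.~W.~K. Andrews and P.~Guggenberger. Hybrid and size-corrected subsampling methods. \emph{Econometrica}, 77:721--762, 2009.

\bibitem[Berger and Boos(1994)]{berger1994}
R.~L. Berger and D.~D. Boos. P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association}, 89:1012--1016, 1994.

\bibitem[Guo and Richardson(2020)]{guo2020}
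F.~R. Guo and T.~S. Richardson. On testing marginal versus conditional independence. \emph{Biometrika}, 107:771--790, 2020. arXiv:1906.01850.

\bibitem[Isserlis(1918)]{isserlis1918}
L.~Isserlis. On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables. \emph{Biometrika}, 12:134--139, 1918.

\bibitem[Leeb and P\"otscher(2014)]{leeb2014}
H.~Leeb and B.~M. P\"otscher. Testing in the presence of nuisance parameters: some comments on tests post-model-selection and random critical values. arXiv:1209.4543, 2014.

\bibitem[Olkin and Finn(1995)]{olkin1995}
I.~Olkin and J.~D. Finn. Correlations redux. \emph{Psychological Bulletin}, 118:155--164, 1995.

\bibitem[Shi(2015)]{shi2015}
X.~Shi. A nondegenerate Vuong test. \emph{Quantitative Economics}, 6:85--121, 2015.

\bibitem[Silvapulle(1996)]{silvapulle1996}
M.~J. Silvapulle. A test in the presence of nuisance parameters. \emph{Journal of the American Statistical Association}, 91:1690--1693, 1996.

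\bibitem[Spirtes et~al.(2000)]{spirtes2000}
P.~Spirtes, C.~Glymour and R.~Scheines. \emph{Causation, Prediction, and Search}. MIT Press, 2nd edition, 2000.

\bibitem[van~der Vaart(1998)]{vaart1998}
A.~W. van~der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem[Whittaker(1990)]{whittaker1990}
J.~Whittaker. \emph{Graphical Models in Applied Multivariate Statistics}. Wiley, 1990.
\end{thebibliography}

\end{document}
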